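# Sharp exceptional sets and the exact range of packing dimension profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angelini proved that almost every projection of a measure $\mu$ on $\mathbb R^n$ to an $m$-plane has packing dimension $m$ if and only if $q=\dim_{qH}\mu\ge m$, and bounded the packing dimension profiles in the remaining case. We put both theorems in optimal form. When $q\ge m$, the exceptional $m$-planes form a set of Hausdorff dimension at most $m(n-m)+m-q$. In the plane, the directions with projected packing dimension below $\sigma\le\min\{1,q\}$ form a set of dimension at most $\max\{0,2\sigma-q\}$. Both bounds are attained. We also determine all possible values of a profile, given the Hausdorff dimension, the packing intermediate dimensions and the Assouad spectrum of the support.

## 1. Introduction

Logarithms are to base 2. Let $\mu$ be a Borel probability measure on $\mathbb R^n$. For $x\in\operatorname{supp}\mu$ and $u\ge0$ put $f_x(u)=-\log\mu(B(x,2^{-u}))$. With essential infima taken with respect to $\mu$, set
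$$
\dim_H\mu=\operatorname*{ess\,inf}_x\liminf_{u\to\infty}\frac{f_x(u)}u,\qquad
\dim_{P,\theta}\mu=\operatorname*{ess\,inf}_x\limsup_{u\to\infty}\inf_{\theta u\le v\le u}\frac{f_x(v)}v\quad(0<\theta\le1).
$$
The numbers $\dim_{P,\theta}\mu$ are Angelini's *packing intermediate dimensions*, in the form given by [1, Theorem 4.3]. We have $\dim_{P,1}\mu=\dim_P\mu$. The *quasi-Hausdorff dimension* is $\dim_{qH}\mu=\inf_\theta\dim_{P,\theta}\mu$.

The *packing dimension profile* is
$$
\dim_P^s\mu=\operatorname*{ess\,inf}_x\limsup_{r\to0}\frac{\log F_s(x,r)}{\log r},\qquad F_s(x,r)=\int\min\{1,r^s|x-y|^{-s}\}\,d\mu(y).
$$
Let $\mu_V$ be the image of $\mu$ under the orthogonal projection $\pi_V$. Falconer and Howroyd [6] proved that $\dim_P\mu_V=\dim_P^m\mu$ for almost every $V\in G(n,m)$. Non-integer $s$ describe fractional Brownian images [18].

### Previous results

Write $h=\dim_H\mu$ and $P_\theta=\dim_{P,\theta}\mu$. Let $N$ be the Assouad dimension of $\operatorname{supp}\mu$, or $n$ if the support is not compact. The main results of [1] (Theorems 5.1 and 5.7) are the threshold
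$$
\dim_P^s\mu=s\iff s\le\dim_{qH}\mu \tag{1}
$$
and, for $h<s\le n$, the bounds
$$
\sup_\theta\min\Big\{P_\theta,\frac{sP_\theta(N-h)}{P_\theta(N-h)+\theta(s-h)(N-P_\theta)}\Big\}\le\dim_P^s\mu\le\inf_\theta\big((1-\theta)s+\theta\min\{s,P_\theta\}\big). \tag{2}
$$
The lower bound improves that of Falconer and Mattila [7]. For sets, Falconer, Fraser and Shmerkin [5] gave lower bounds involving the Assouad spectrum. For *box* dimension profiles of bounded sets, Zhang [20] recently proved a harmonic-mean upper bound in terms of intermediate dimensions, and lower bounds involving the upper Assouad spectrum.

For the *Hausdorff* dimension of projections, the exceptional set estimates relevant here are those of Kaufman, Mattila and Falconer (see [3, 9] and [12, Chapter 5]) and the sharp planar estimate of Ren and Wang [16]. For *packing* dimension, Falconer and Howroyd [6] and Falconer [4] gave estimates in terms of profiles. Orponen [13] points out that the sharp bounds for packing dimension were unknown.

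The usual sharpness examples [10] make the projections small only along a sparse sequence of scales, whereas small packing dimension requires control at every scale. Orponen and Ren [14] gave a related discretised sharpness example for almost Ahlfors regular sets. Exceptional sets for a different, Minkowski-type intermediate dimension of measures are studied in [19].

### New results

**Theorem A (sharp exceptional sets).** *Let $1\le m<n$, $q=\dim_{qH}\mu$ and $0<\sigma\le\min\{m,q\}$. Put*
$$
\mathcal E_\sigma=\{V\in G(n,m):\dim_{qH}\mu_V<\sigma\}\ \supset\ \{V:\dim_P\mu_V<\sigma\}.
$$

*(a) $\dim_H\mathcal E_\sigma\le\max\big\{0,\ m(n-m)+\sigma-\max\{m,q\}\big\}$.*

*(b) If $n=2$, then $\dim_H\mathcal E_\sigma\le\max\{0,\ 2\sigma-q\}$.*

*(c) For every $n\ge2$ and $q\in(0,n)$ there is a measure $\mu$ with compact support $K$ and $\dim_{qH}\mu=\overline{\dim}_BK=q$ such that*
$$
\dim_H\{V\in G(n,m):\overline{\dim}_B\pi_VK<m\}=m(n-m)+m-q\qquad(1\le m\le q),
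$$
*and, if $n=2$,*
$$
\dim_H\{V\in G(2,1):\overline{\dim}_B\pi_VK<\sigma\}=2\sigma-q\qquad(q/2<\sigma\le\min\{1,q\}).
$$
*The same equalities hold with $\dim_P\pi_VK$, $\dim_P\mu_V$ or $\dim_{qH}\mu_V$ in place of $\overline{\dim}_B\pi_VK$.*

Thus "almost every" in the projection form of (1) is replaced by the best possible dimension bound, for all $n$ and $m$. For the packing dimension of projected sets, the exponent in (a) can also be obtained by combining [4] with [1]. The main new assertions are (b) and (c). The examples in (c) have Hausdorff dimension zero, and we do not claim sharpness in terms of $\dim_H\mu$.

For the second theorem, let $N_r(X)$ be the least number of sets of diameter at most $r$ needed to cover $X$. The Assouad spectrum [8] of a compact set $K$ is given by
$$
\psi_K(z):=(1-z)\dim_A^zK=\limsup_{u\to\infty}\frac1u\log\sup_yN_{2^{-u}}\big(K\cap B(y,2^{-zu})\big),\qquad0<z<1 .
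$$
Call $\psi:[0,1]\to[0,n]$ *admissible* if it is continuous and nonincreasing, and
$$
\psi(z)\le n(1-z),\qquad\psi(yz)\le\psi(y)+y\psi(z)\qquad(y,z\in[0,1]).
$$
These are exactly the functions $\psi_K$, extended continuously [17].

Say that $\mu$ has *type $\psi$* if it is carried by countably many compact sets $K$ with $\psi_K\le\psi$. Every $\mu$ has type $N(1-z)$. A compactly supported $\mu$ has type $\psi_{\operatorname{supp}\mu}$, and $\psi_{\operatorname{supp}\mu}(z)\le N(1-z)$.

**Theorem B (exact range of the profile).** *Let $\psi$ be admissible, let $\mu$ have type $\psi$, and let $h<s\le n$. Put*
$$
E_s(p)=\max_{0\le z\le1}\min\{(s-h)z,\ sz+\psi(z)-p\}.
$$

*(a) With the convention $0/0=0$,*
$$
\underline D_s:=\sup_\theta\min\Big\{P_\theta,\frac{sP_\theta}{P_\theta+\theta E_s(P_\theta)}\Big\}\ \le\ \dim_P^s\mu\ \le\ \inf_\theta\frac{sP_\theta}{\theta s+(1-\theta)P_\theta}=:\overline D_s .
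$$

*(b) Let $\mu'$ range over the compactly supported probability measures on $\mathbb R^n$ with $\dim_H\mu'=h$, $\dim_{P,\theta}\mu'=P_\theta$ for all $\theta$, and $\psi_{\operatorname{supp}\mu'}=\psi$. The values of $\dim_P^s\mu'$ form exactly the interval $[D_s^-,D_s^+]$ defined in (13) below, and this interval contains $\dim_P^s\mu$. Each endpoint is attained by a single measure for all $s\in(h,n]$ at once.*

*(c) If $\psi$ is concave, then $[D_s^-,D_s^+]=[\underline D_s,\overline D_s]$.*

For $\psi(z)=N(1-z)$, the number $\underline D_s$ is the lower bound in (2), and it can only increase when $\psi$ decreases. The upper bound replaces the arithmetic mean in (2) by a harmonic mean. Part (a) is a counterpart, for packing profiles of measures, of the box dimension inequalities in [20]. The main new assertions are (b) and (c), which give optimal bounds for every possible set of data.

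**Example.** There are planar measures with $h=0$, $P_\theta=\sqrt\theta$ and $\dim_A^z\operatorname{supp}\mu=1+z$. (Apply Lemma 6 to the single function $\min\{v^2,1\}$.) For these measures (2) gives
$$0.688\ldots\le\dim_P^1\mu\le0.851\ldots.$$
Theorem B(a), with $\theta=1$ on the left and $\theta=1/4$ on the right, gives $\dim_P^1\mu=4/5$.

## 2. Two elementary tools

**Lemma 1.** *Let $\mu$ be a probability measure and $\lambda$ a finite measure carried by a Borel set $K$. Then*
$$
\int\frac{\mu(B(x,R))}{\lambda(B(x,r))}\,d\lambda(x)\le\sup_yN_r(K\cap B(y,R)).
$$

*Proof.* By Fubini's theorem the left side equals $\int\int_{K\cap B(y,R)}\lambda(B(x,r))^{-1}\,d\lambda(x)\,d\mu(y)$. A set of diameter at most $r$ contributes at most 1 to the inner integral. ∎

**Digit sets.** For $S\subset\{1,2,\dots\}$ write $S(u)=\#(S\cap[1,u])$ and
$$
K_S=\Big\{\sum_{j\in S}\epsilon_j2^{-j}:\epsilon_j\in\{0,1\}^n\Big\}.
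$$
Let $\mu_S$ be the law of this sum for independent uniform digits. The truncations at level $j$ are $2^{nS(j)}$ distinct, equally likely points of $2^{-j}\mathbb Z^n$, and the tails are $O(2^{-j})$. Hence, for $x\in K_S$ and $0\le v\le w$,
$$
\mu_S(B(x,2^{-v}))\asymp2^{-nS(v)},\qquad N_{2^{-w}}(K_S\cap B(x,2^{-v}))\asymp2^{n(S(w)-S(v))}, \tag{3}
$$
with constants depending only on $n$.

## 3. Proof of Theorem A(a) and (b)

We use the discretised Furstenberg set theorem. A nonempty finite family $\mathcal P$ of dyadic $\delta$-squares is a *$(\delta,t,C)$-set* if every ball of radius $r\ge\delta$ meets at most $Cr^t\#\mathcal P$ of them. A *dyadic $\delta$-tube* is the union of the lines $y=cx+c'$ with $(c,c')$ in a dyadic $\delta$-square in $[-1,1)\times\mathbb R$. Families of tubes are identified with the corresponding families of squares.

**Theorem (Ren and Wang [16, Theorem 4.1]; see also [15, Theorem 1.1]).** *Let $a\in(0,1]$, $t\in(0,2]$ and $0<\sigma'<\min\{t,(a+t)/2,1\}$. There is $\varepsilon>0$ such that the following holds for all small dyadic $\delta$. Let $\mathcal P$ be a $(\delta,t,\delta^{-\varepsilon})$-set of squares in $[0,1)^2$. For each $p\in\mathcal P$ let $\mathcal T(p)$ be a $(\delta,a,\delta^{-\varepsilon})$-set of $M$ dyadic tubes meeting $p$. Then $\#\bigcup_p\mathcal T(p)\ge M\delta^{-\sigma'}$.*

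**Lemma 2.** *Let $t<n$, $0<\sigma<\min\{m,t\}$ and $0<a\le m(n-m)$. Assume that either*

*(i) $a>m(n-m)+\sigma-\max\{m,t\}$, or*

*(ii) $n=2$ and $a>2\sigma-t$.*

*Then there is $\eta=\eta(n,m,a,t,\sigma)\in(0,1/2)$ with the following property. Let $\nu$ be a probability measure on $G(n,m)$ with $\nu(B(V,r))\le Cr^a$ for all $V$ and $r$. Let $\delta$ be dyadic and small enough in terms of $C$ and the parameters. Let $\lambda$ be a measure of mass at most 1 on a ball of radius $1/4$, with $\lambda(B(x,r))\le\delta^{-\eta}r^t$ for all $x$ and all $r\ge\delta$. Then the set*
$$
Z=\{(x,V):\lambda_V(B(\pi_Vx,\delta))>\delta^\sigma\}
$$
*satisfies $(\lambda\times\nu)(Z)\le\delta^\eta$.*

*Proof in case (i).* Choose $t'<t$ and $\sigma<\sigma'<\min\{m,t'\}$ so that (i) still holds for $\sigma',t'$. Write $I_t$ for the Riesz $t$-energy. For finite measures $\omega$ on a fixed ball we have the classical estimate
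$$
\int I_{\sigma'}(\omega_V)\,d\nu(V)\lesssim I_{t'}(\omega). \tag{4}
$$
We recall its proof from [12, Chapter 5]. For a unit vector $e$,
$$
\nu\{V:|\pi_Ve|\le\rho\}\lesssim\rho^{a-m(n-m-1)},\qquad\nu\{V:\operatorname{dist}(e,V)\le\rho\}\lesssim\rho^{a-(m-1)(n-m)}.
$$
Indeed, these sets lie within $O(\rho)$ of submanifolds of dimensions $m(n-m-1)$ and $(m-1)(n-m)$.

If $t'\le m$, the first inequality gives $\int|\pi_Ve|^{-\sigma'}d\nu\lesssim1$, and (4) follows. If $t'>m$, use $|\hat\omega|^2\lesssim|\hat\omega|^2*|\hat\phi|$, where $\phi$ is a Schwartz function equal to 1 on the ball. The rapid decay of $\hat\phi$ and the second inequality give
$$
\int\!\!\int_{\xi\in V,\,|\xi|\ge1}|\hat\omega(\xi)|^2|\xi|^{\sigma'-m}\,d\xi\,d\nu(V)\lesssim\int_{\mathbb R^n}|\hat\omega(\zeta)|^2(1+|\zeta|)^{\sigma'-m-a+(m-1)(n-m)}\,d\zeta .
$$
The last exponent is at most $t'-n$. The frequencies $|\xi|<1$ contribute $O(\omega(\mathbb R^n)^2)$. This proves (4).

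Now let $\omega$ be the convolution of $\lambda$ with the uniform probability measure on $B(0,\delta)$. Then $\omega(B(x,r))\lesssim\delta^{-\eta}r^t$ for all $r>0$, so $I_{t'}(\omega)\lesssim\delta^{-\eta}$. Also
$$
\int\lambda_V(B(\pi_Vx,\delta))\,d\lambda(x)\le(3\delta)^{\sigma'}I_{\sigma'}(\omega_V).
$$
By (4) and Markov's inequality, $(\lambda\times\nu)(Z)\lesssim\delta^{\sigma'-\sigma-\eta}$. It suffices to take $2\eta<\sigma'-\sigma$.

*Proof in case (ii).* Choose $\sigma<\sigma'<\min\{t,(a+t)/2,1\}$, and let $\varepsilon$ be given by the Ren–Wang theorem. Take $\eta$ with $4\eta<\varepsilon$ and $2\eta<\sigma'-\sigma$. Suppose that the conclusion fails.

Restrict $\nu$ to one of four arcs, rotate and translate. We may then assume that $\lambda$ lives on $[0,1)^2$, that $V$ is parametrised by the slope $c\in[0,1)$ of $V^\perp$, and that $(\lambda\times\nu)(Z)>\delta^\eta/4$.

Call a pair $(p,I)$ of a dyadic $\delta$-square and a dyadic $\delta$-interval of slopes *bad* if $p\times I$ meets $Z$. Squares and intervals of mass at most $\delta^3$ have total mass $O(\delta)$. Sort the others into $O(\log(1/\delta))$ classes according to their mass. By pigeonholing, there are $w,w'>0$ such that the classes
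$$
\mathcal P_0=\{p:w<\lambda(p)\le2w\},\qquad\mathcal I=\{I:w'<\nu(I)\le2w'\}
$$
span at least $\delta^{2\eta}/(ww')$ bad pairs.

Let $\mathcal P$ consist of the squares that lie in at least $M=\lceil\delta^{2\eta}/(2w')\rceil$ of these pairs. Since $\#\mathcal P_0\le1/w$ and $\#\mathcal I\le1/w'$, we have $\#\mathcal P\ge\delta^{2\eta}/(2w)$. An $r$-ball meets $O(\delta^{-\eta}r^t/w)$ squares of $\mathcal P_0$. So $\mathcal P$ is a $(\delta,t,O(\delta^{-3\eta}))$-set.

For each $p\in\mathcal P$ select $M$ bad pairs $(p,I)$ with $I\in\mathcal I$. For each selected pair choose $(x,c)\in Z\cap(p\times I)$, and put in $\mathcal T(p)$ the dyadic tube determined by the line through $x$ of slope $c$. These $M$ tubes have distinct slope intervals, and an interval of length $r\ge\delta$ meets $O(r^a/w')$ members of $\mathcal I$. So $\mathcal T(p)$ is a $(\delta,a,O(\delta^{-2\eta}))$-set. By the Ren–Wang theorem, at least $M\delta^{-\sigma'}$ tubes are selected in total.

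On the other hand, the $\delta$-neighbourhood of each selected tube has $\lambda$-mass greater than $\delta^\sigma$. For a fixed $I$, these neighbourhoods have bounded overlap in $[0,1]^2$. Thus the number of selected tubes is $O(\delta^{-\sigma}/w')=O(M\delta^{-\sigma-2\eta})$. This is a contradiction for small $\delta$. ∎

The good windows of scales in the definition of $\dim_{P,\theta}$ depend on the point. The next lemma handles this by restricting $\mu$ to a different set at each scale.

**Lemma 3.** *Let the parameters and $\nu$ be as in Lemma 2, and put $\kappa=\eta/(2n)$. If $\theta\in(0,1]$ and $\dim_{P,\kappa\theta}\mu>t$, then $\dim_{P,\theta}\mu_V\ge\sigma$ for $\nu$-almost every $V$.*

*Proof.* Fix a ball $Q$ of radius $1/4$. Let $\lambda^k$ be the restriction of $\mu$ to
$$
G_k=\{x\in Q\cap\operatorname{supp}\mu:\ f_x(j)\ge tj-\eta k/2\ \text{ for }j=0,\dots,k\}.
$$
A ball of radius $r$ meeting $G_k$ lies in a ball of radius $2r$ centred in $G_k$. So for large $k$, Lemma 2 applies to $\lambda^k$ with $\delta=2^{-k}$.

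Lemma 1, applied in $V$ with $r=R=2^{-k}$, gives for every $V$
$$
\lambda^k\{x:\mu_V(B(\pi_Vx,2^{-k}))>k^2\lambda_V^k(B(\pi_Vx,2^{-k}))\}\lesssim k^{-2}.
$$
Both error bounds are summable in $k$. By the Borel–Cantelli lemma, for $(\mu\times\nu)$-almost every $(x,V)$ and all sufficiently large $k$,
$$
x\in G_k\ \Longrightarrow\ \mu_V(B(\pi_Vx,2^{-k}))\le k^22^{-\sigma k}. \tag{5}
$$

For almost every $x\in Q$ there are arbitrarily large $u$ with $f_x(v)\ge tv$ on $[\kappa\theta u,u]$. For such a large $u$, the point $x$ belongs to $G_k$ for every integer $k\in[\theta u-1,u]$. Indeed, the remaining indices $j<\kappa\theta u$ satisfy $tj\le t\kappa(k+1)\le\eta k/2$.

By (5) with $k=\lfloor v\rfloor$,
$$
-\log\mu_V(B(\pi_Vx,2^{-v}))\ge\sigma v-O(\log v)\qquad\text{for all }v\in[\theta u,u].
$$
Cover $\mathbb R^n$ by countably many balls $Q$ and apply Fubini's theorem. ∎

*Proof of Theorem A(a), (b).* The set $\mathcal E_\sigma$ is the union of the sets
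$$\mathcal E^j=\{V:\dim_{P,1/j}\mu_V<\sigma-1/j\},\qquad j>1/\sigma .$$
These sets are Borel, because $(V,x)\mapsto\mu_V(B(\pi_Vx,r))$ is Borel and integer scales suffice in the definition of $\dim_{P,\theta}$.

If the claimed bound fails, then $\dim_H\mathcal E^j>a$ for some $j$ and some $a$ larger than that bound. Frostman's lemma gives a probability measure $\nu$ on $\mathcal E^j$ with $\nu(B(V,r))\lesssim r^a$. For $t<q$ close to $q$, the hypotheses of Lemma 2 hold with $\sigma-1/j$ in place of $\sigma$. Since $\dim_{P,\kappa/j}\mu\ge q>t$, Lemma 3 gives $\nu(\mathcal E^j)=0$, a contradiction. ∎

**Remark.** The same bounds hold for $\{V:\dim_P\pi_VX<\sigma\}$ when $X$ is analytic and $q=\inf_\theta\sup_\mu\dim_{P,\theta}\mu$. Here the supremum is over measures compactly supported in $X$, as in [1, Section 8]. Indeed, $\kappa$ depends on neither $\mu$ nor $\nu$. So one can choose $\mu$ on $X$ with $\dim_{P,\kappa}\mu>t$ and use Lemma 3 with $\theta=1$.

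## 4. Proof of Theorem A(c)

Over long ranges of scales, both our points and our directions will be polynomials in a small number $\Delta$, with integer coefficients of controlled size. Their inner products are then polynomials of the same kind. This is a multiscale form of the lattice idea in [10].

### 4.1. The set and its projections

Put $R_0=0$, $L_1=1$, $R_k=k^3L_k$ and $L_{k+1}=(k+1)R_k$. Then $R_{k-1}=o(L_k)$ and $\log k=o(L_k)$. For $\beta\in(0,1)$ let
$$
W_k(\beta)=\{jL_k+i:\ j\ge0,\ 1\le i\le\lfloor\beta L_k\rfloor\}.
$$
Let $\alpha=q/n$, and define
$$
S=\bigcup_k\big(W_k(\alpha)\cap(kL_k,k^2L_k]\big),\qquad K=K_S,\qquad\mu=\mu_S .
$$
We have $S(u)\le(\alpha+o(1))u$ as $u\to\infty$, and $S(u)=(\alpha+o(1))u$ uniformly on the intervals $[k^{3/2}L_k,k^2L_k]$. The ratio of the endpoints of these intervals tends to infinity. By (3), $\dim_{qH}\mu=\overline{\dim}_BK=q$.

Now fix $0<\gamma\le(n-1)/n$, and define
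$$
T=\bigcup_k\big(W_k(\gamma)\cap(R_{k-1},R_k]\big),\qquad\mathcal B=e_1+K_T\subset[1,2]\times[0,1]^{n-1}.
$$
The set $K$ does not depend on $\gamma$. At stage $k$ we write
$$
L=L_k,\qquad\Delta=2^{-L},\qquad G=2^{\lfloor\alpha L\rfloor},\qquad H=2^{\lfloor\gamma L\rfloor}.
$$
For large $k$ we have $S\cap[1,R_k]\subset W_k(\alpha)$ and $T\cap[1,R_k]\subset W_k(\gamma)$. Group the digits into blocks of length $L$. For $x\in K$, $b\in\mathcal B$ and $1\le J\le k^3$ this gives
$$
x=\frac1G\sum_{j<J}x^{(j)}\Delta^j+O(\Delta^J),\qquad b=\frac1H\sum_{j<J}y^{(j)}\Delta^j+O(\Delta^J), \tag{6}
$$
with integer vectors $x^{(j)}\in[0,G)^n$ and $y^{(j)}\in[0,2H)^n$.

We claim that
$$
\overline{\dim}_B\{b\cdot x:x\in K\}\le\alpha+\gamma\qquad\text{for every }b\in\mathcal B. \tag{7}
$$
For $u\in[kL_k,R_k]$ take $J=\lceil u/L\rceil$. By (6),
$$
b\cdot x=\frac1{GH}\sum_{j<J}c_j\Delta^j+O(J\Delta^J)
$$
with integers $0\le c_j\le2nJGH$. So the set in (7) is covered by $O(J(3nJGH)^J)=2^{(\alpha+\gamma+o(1))u}$ intervals of length $2^{-u}$.

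For $u\in[R_k,(k+1)L_{k+1}]$ we have $S(u)\le k^2L_k\le u/k$, so already $N_{2^{-u}}(K)=2^{o(u)}$. These two ranges cover all large $u$, which proves (7).

### 4.2. The dimension of the set of directions

Put $d=n-1$ and $\xi(b)=(b_2,\dots,b_n)/b_1\in\mathbb R^d$.

**Lemma 4.** $\dim_H\xi(\mathcal B)\ge n\gamma$.

*Proof.* Choose $b\in\mathcal B$ with independent uniform digits. At stage $k$, the blocks $y^{(j)}$, $0\le j<k^3$, are independent. Each takes any given value with probability at most
$$
2^{nR_{k-1}}H^{-n}=H^{-n+o(1)}. \tag{8}
$$
Define the linear map $\Lambda_b:\mathbb R^n\to\mathbb R^d$ by $\Lambda_bz=(z_2,\dots,z_n)-z_1\xi(b)$. Fix a small $\varepsilon>0$. Call $b$ *$k$-bad* if there is $z\in\mathbb Z^n\setminus\{0\}$ with
$$
|z|\le H^{1-\varepsilon},\qquad|\Lambda_bz|\le H^{-1/d}.
$$

*Step 1: almost every $b$ is $k$-bad for only finitely many $k$.*

Let $b$ be $k$-bad, with $k$ large. Then $z_1\ne0$, and we may take $z_1>0$. Put $y=y^{(0)}\in[H,2H)\times[0,H)^d$. We have $y=Hb+O(H\Delta)$ and $\Delta\le H^{-1/\gamma}\le H^{-n/d}$. Hence
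$$
|y_1z_i-y_iz_1|\le W:=C_nH^{1-1/d}\qquad(2\le i\le n).
$$

Fix $z_1$ and $y_1$, and let $\ell=\gcd(z_1,y_1)$. Multiplication by $z_1$ on $\mathbb Z/y_1\mathbb Z$ is $\ell$-to-one onto the multiples of $\ell$. So there are at most $2W+\ell$ possibilities for each $y_i$. Since $\ell\le H$, we have $(2W+\ell)^d\lesssim H^{d-1}\ell$. The number of possible $y$ is therefore at most a constant times
$$
H^{d-1}\sum_{z_1\le H^{1-\varepsilon}}\sum_{y_1\le2H}\gcd(z_1,y_1)\le H^{d-1}\sum_{\ell\le H}\ell\cdot\frac{H^{1-\varepsilon}}\ell\cdot\frac{2H}\ell\lesssim H^{n-\varepsilon}\log H .
$$
By (8), $b$ is $k$-bad with probability at most $H^{-\varepsilon+o(1)}$. This is summable in $k$.

*Step 2: an estimate for one block.*

Fix $b$ as in Step 1, write $\Lambda=\Lambda_b$, and let $k$ be large. Split $\mathbb Z^n\cap[0,2H)^n$ into $O(H^{n\varepsilon})$ sets of diameter at most $H^{1-\varepsilon}$. On each of them the points $\Lambda y/H$ are $H^{-n/d}$-separated. So a ball of radius $O(\rho)$ contains $\Lambda y/H$ for only $O(H^{n\varepsilon}(1+H^n\rho^d))$ vectors $y$.

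Let $b'$ be a random point of $\mathcal B$, with blocks $y'^{(j)}$. For $\rho\in[\Delta,1]$, the probability that $\Lambda y'^{(j)}/H$ lies in a given ball of radius $O(\rho)$ is, by (8), at most
$$
H^{n\varepsilon+o(1)}(H^{-n}+\rho^d)\le2^{n\varepsilon L}\rho^{n\gamma}. \tag{9}
$$
Here we used $H^{-n}\lesssim\Delta^{n\gamma}$, $n\gamma\le d$ and $\gamma<1$.

*Step 3: all scales.*

Let $A_u$ be the event $|\xi(b')-\xi(b)|\le2^{-u}$. On $A_u$ we have $|\Lambda b'|\le2^{1-u}$.

First let $u\in[\gamma L_k,R_k]$ and $J=\lceil u/L\rceil$. By (6), on $A_u$ each $\Lambda y'^{(j)}/H$ with $j<J$ lies in a ball whose centre is determined by the earlier blocks. The radius is $O(\rho_j)$, where
$$
\rho_0=\dots=\rho_{J-2}=\Delta,\qquad\rho_{J-1}=2^{-u}\Delta^{1-J}\in[\Delta,1].
$$
We have $\prod_j\rho_j=2^{-u}$ and $JL\le2u/\gamma$. By (9) and independence, these $J$ conditions hold together with probability at most $2^{-\tau u}$, where $\tau=n\gamma-2n\varepsilon/\gamma$.

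Next let $u\in[R_k,\gamma L_{k+1}]$. The event $A_u$ implies the conditions just listed for the scale $R_k$, and these depend only on the first $R_k$ digits of $b'$. Condition on those digits and on the coordinate $b_1'$. Each of the other $d$ coordinates must then lie in a given interval of length $O(2^{-u})$, and all its digits in $(R_k,u]$ are free. Hence
$$
\mathbb P(A_u)\lesssim2^{-\tau R_k}2^{-d(u-R_k)}\le2^{-\tau u}.
$$

Thus the law of $\xi(b')$ has lower local dimension at least $\tau$ almost everywhere. It follows that $\dim_H\xi(\mathcal B)\ge\tau$. Let $\varepsilon\to0$. ∎

### 4.3. Conclusion

Since
$$\dim_{qH}\mu_V\le\dim_P\mu_V\le\dim_P\pi_VK\le\overline{\dim}_B\pi_VK,$$
all the upper bounds in (c) follow from (a) and (b). It remains to prove the lower bounds for $\overline{\dim}_B$.

Let $n=2$, and take $0<\gamma<\sigma-q/2$. Then $\gamma<1/2$. By (7), $\overline{\dim}_B\pi_VK<\sigma$ for every line $V=\mathbb Rb$ with $b\in\mathcal B$. By Lemma 4 these lines form a set of dimension at least $2\gamma$. Let $\gamma\uparrow\sigma-q/2$.

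Now let $n$ be arbitrary and $m\le q$. Take $0<\gamma<1-q/n$, so that $n\gamma<n-m$. If $V\in G(n,m)$ contains some $b\in\mathcal B$, then (7) gives
$$\overline{\dim}_B\pi_VK\le m-1+\alpha+\gamma<m.$$
We estimate the dimension of the set of such $V$ in the chart
$$
V_{c,M}=\{(w,w',wc+Mw'):w\in\mathbb R,\ w'\in\mathbb R^{m-1}\},\qquad c\in\mathbb R^{n-m},\ M\in\mathbb R^{(n-m)\times(m-1)}.
$$
Write $\xi(b)=(\xi',\xi'')\in\mathbb R^{m-1}\times\mathbb R^{n-m}$. Then $b\in V_{c,M}$ exactly when $c=\xi''-M\xi'$.

The kernels of the maps $(\xi',\xi'')\mapsto\xi''-M\xi'$ form a chart of $G(n-1,m-1)$. By Lemma 4 and the Marstrand–Mattila projection theorem, for almost every $M$ the set of such $c$ has dimension at least $n\gamma$. (For $m=1$ this is Lemma 4 itself.)

A subset of $\mathbb R^i\times\mathbb R^j$ whose fibres over almost every point of $\mathbb R^i$ have dimension at least $\tau>0$ has dimension at least $i+\tau$ [11, Theorem 7.7]. So our set of planes has dimension at least $(m-1)(n-m)+n\gamma$. As $\gamma\uparrow1-q/n$, this tends to $m(n-m)+m-q$. ∎

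## 5. Proof of Theorem B

The method of encoding a set by a Lipschitz function and concatenating rescaled copies is taken from Banaji–Rutar [2] and Rutar [17]. We combine it with the observation that each lower bound on $\dim_{P,\theta}$ or $\dim_P^s$ has a *smallest* witnessing function.

### 5.1. Limit functions

For $g:[0,\infty)\to\mathbb R$ and $u>0$ put $g^u(v)=g(uv)/u$. Define
$$
\mathsf p_\theta(g)=\inf_{\theta\le v\le1}\frac{g(v)}v,\qquad\mathsf d_s(g)=\inf_{0\le v\le1}\big(g(v)+s(1-v)\big).
$$
Below, $\Phi$ denotes any one of these functionals. Each is monotone, and Lipschitz for the supremum norm on $[0,1]$. Put
$$
\Phi^*(g)=\sup_{u>0}\Phi(g^u),\qquad\Phi[\mu]=\operatorname*{ess\,inf}_x\limsup_{u\to\infty}\Phi(f_x^u).
$$
By definition $\mathsf p_\theta[\mu]=\dim_{P,\theta}\mu$. We also have $\mathsf d_s[\mu]=\dim_P^s\mu$. To see this, let
$$M=\sup_{0\le v\le u}2^{-s(u-v)}\mu(B(x,2^{-v}))=2^{-u\,\mathsf d_s(f_x^u)}.$$
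The identity $F_s(x,r)=sr^s\int_r^\infty\rho^{-s-1}\mu(B(x,\rho))\,d\rho$ gives
$$
M\le F_s(x,2^{-u})\le\big(su+\mu(B(x,1))^{-1}\big)M .
$$

Put $\Psi(v,w)=w\psi(v/w)$ for $0\le v<w$, and $\Psi(v,w)=0$ for $v\ge w$. Then
$$
\Psi(u,w)\le\Psi(u,v)+\Psi(v,w)\qquad\text{for all }u,v,w\ge0. \tag{10}
$$
For $u\le v\le w$ this is admissibility. The other cases hold because $\Psi$ is nonnegative, nonincreasing in its first variable and nondecreasing in its second.

Let $\mathcal G$ be the class of functions $g$ on $[0,\infty)$ with
$$
g(0)=0,\qquad g(v)\ge hv,\qquad g(w)-g(v)\le\Psi(v,w)\quad\text{for all }v,w\ge0 .
$$
These functions are nondecreasing and $n$-Lipschitz, and satisfy $g(v)\le\psi(0)v$. Admissibility with $z=0$ gives $\psi(y)\ge(1-y)\psi(0)$. So $\mathcal G$ contains $v\mapsto pv$ whenever $h\le p\le\psi(0)$.

**Lemma 5.** *For $\mu$-almost every $x$, every sequence $u_i\to\infty$ has a subsequence along which $f_x^{u_i}$ converges locally uniformly to a member of $\mathcal G$.*

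*Proof.* Let $K$ be one of the compact sets in the definition of type $\psi$. For rational $z\in(0,1)$, apply Lemma 1 with $\lambda=\mu|_K$, $r=2^{-j}$ and $R=2^{-zj}$. Markov's inequality and the Borel–Cantelli lemma give, for almost every $x\in K$,
$$
f_x(j)-f_x(zj)\le(\psi(z)+o(1))j .
$$
Since $f_x$ is monotone and $\psi$ is continuous, this extends to all $z\in(0,1)$ and to real $j\to\infty$. The same argument with $R=1$ gives $f_x(u)\le(n+o(1))u$. Also $f_x(u)\ge(h-o(1))u$ almost everywhere.

By Helly's theorem, a subsequence of $f_x^{u_i}$ converges pointwise to a nondecreasing function $g$. It satisfies $hv\le g(v)\le nv$, and $g(w)-g(v)\le\Psi(v,w)$ for $0<v<w$. So $g$ is continuous and belongs to $\mathcal G$. Pointwise convergence of monotone functions to a continuous limit is locally uniform. ∎

In particular $h\le P_\theta\le\psi(0)$ and $h\le\dim_P^s\mu\le\min\{s,\psi(0)\}$. For $h\le p\le\psi(0)$ and $h\le t\le\min\{s,\psi(0)\}$, define
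$$
\begin{aligned}
g_{\theta,p}(v)&=\max\Big\{hv,\ \max_{\theta\le w\le1}\big(pw-\Psi(v,w)\big)\Big\},\\
\chi_{s,t}(v)&=\max\Big\{hv,\ \max_{0\le w\le1}\big(t-s(1-w)-\Psi(v,w)\big)\Big\}.
\end{aligned} \tag{11}
$$
Every $g\in\mathcal G$ with $\mathsf p_\theta(g)\ge p$ dominates $g_{\theta,p}$. Every $g\in\mathcal G$ with $\mathsf d_s(g)\ge t$ dominates $\chi_{s,t}$. Taking $g$ linear gives $g_{\theta,p}(v)\le pv$ and $\chi_{s,t}(v)\le tv$.

Together with (10), this shows that both functions belong to $\mathcal G$. Taking $w=v$ in (11) then gives
$$
\mathsf p_\theta^*(g_{\theta,p})=p,\qquad\mathsf d_s^*(\chi_{s,t})=t .
$$

Next, for every $\Phi$,
$$
\Phi[\mu]\ge\Phi^*(g_{\theta,P_\theta}),\qquad\Phi[\mu]\ge\Phi^*(\chi_{s,\dim_P^s\mu}). \tag{12}
$$
Indeed, for almost every $x$, Lemma 5 gives a limit $g=\lim f_x^{u_i}\in\mathcal G$ with $\mathsf p_\theta(g)\ge P_\theta$. Then $g\ge g_{\theta,P_\theta}$. Since $f_x^{wu_i}\to g^w$ for every $w>0$, we get $\limsup_u\Phi(f_x^u)\ge\Phi^*(g)\ge\Phi^*(g_{\theta,P_\theta})$. The second inequality is proved in the same way.

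Now define
$$
\begin{aligned}
D_s^-&=\sup_\theta\mathsf d_s^*(g_{\theta,P_\theta}),\\
D_s^+&=\max\big\{t\in[h,\min\{s,\psi(0)\}]:\ \mathsf p_\theta^*(\chi_{s,t})\le P_\theta\text{ for all }\theta\big\}.
\end{aligned} \tag{13}
$$
These numbers depend only on $s$, $h$, $\psi$ and $(P_\theta)$. Since $\chi_{s,t}$ is nondecreasing and continuous in $t$, the set in the second line is the closed interval $[h,D_s^+]$. By (12),
$$
D_s^-\le\dim_P^s\mu\le D_s^+. \tag{14}
$$

### 5.2. Realisation and proof of (b)

**Lemma 6.** *For every nonempty family $\mathcal F\subset\mathcal G$ there is a compactly supported probability measure $\mu'$ with $\dim_H\mu'=h$, $\psi_{\operatorname{supp}\mu'}=\psi$, and $\Phi[\mu']=\sup_{g\in\mathcal F}\Phi^*(g)$ for every $\Phi$.*

*Proof.* Choose $g_k\in\mathcal F$ so that every member of $\mathcal F$ is a locally uniform subsequential limit of $(g_k)$. Choose $U_k>0$ growing so fast that the numbers $u_k=U_k/(nk)$ satisfy $u_{k+1}\ge k^2U_k$. Put
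$$
\tilde g_k=\min\{g_k-1/k,\ k\},\qquad f(v)=\max\Big\{hv,\ \sup_kU_k\tilde g_k(v/U_k)\Big\}.
$$
The increment condition defining $\mathcal G$ is preserved by each of these operations, so $f\in\mathcal G$.

On $[0,u_{k+1}]$, the terms of index greater than $k$ are nonpositive. The terms of index less than $k$ are at most $(k-1)U_{k-1}\le u_k/(k-1)$. Hence, for $k\ge2$ and $u\in[u_k,u_{k+1}]$,
$$
f^u\le g_k^{u/U_k}+\frac1{k-1}\qquad\text{on }[0,1]. \tag{15}
$$
In the other direction, $f^{wU_k}\ge\tilde g_k^{\,w}$ for every $w>0$. It follows that
$$
\limsup_{u\to\infty}\Phi(f^u)=\sup_{g\in\mathcal F}\Phi^*(g).
$$
Also $f(u_{k+1})\le\max\{h,1/k\}\,u_{k+1}$, so $\liminf_{u\to\infty} f(u)/u=h$.

Let $S=\{j\ge1:\lfloor f(j)/n\rfloor>\lfloor f(j-1)/n\rfloor\}$. Then $nS(u)=f(u)+O(1)$. By (3), $\mu_S$ has the required dimensions and $\psi_{K_S}\le\psi$.

It remains to make the Assouad spectrum exactly $\psi$. First run the construction above with $h=0$ and the single function $g(v)=\psi(0)-\Psi(v,1)$. In that case $f^{U_k}\to g$ on $[0,1]$, by (15) and the bound following it. Since $g(1)-g(z)=\psi(z)$, formula (3) shows that the resulting digit set $F$ has $\psi_F=\psi$.

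Return to the original $f$ and $S$. Let $(z_j)_{j\ge1}$ be a dense sequence in $F$, let $\mu_j$ be $\mu_{S\cap(j,\infty)}$ translated by $z_j$, and put $\mu'=\sum_j2^{-j}\mu_j$. Its support is the compact set $F\cup\bigcup_j\operatorname{supp}\mu_j$.

Consider covering the part of this support in a ball of radius $2^{-v}$ by sets of diameter $2^{-w}$. The pieces with $j>w$ lie within $O(2^{-w})$ of $F$. Each of the at most $w$ other pieces needs $O(2^{\Psi(v,w)})$ sets, by (3). Hence $\psi_{\operatorname{supp}\mu'}=\psi$.

Finally, by the differentiation theorem for measures, $\mu_j(B(x,r))/\mu'(B(x,r))$ has a positive finite limit as $r\to0$, at $\mu_j$-almost every $x$. So
$$-\log\mu'(B(x,2^{-u}))=f(u)+O_x(1)$$
for $\mu'$-almost every $x$, and $\mu'$ has the required dimensions. ∎

*Proof of Theorem B(b).* Inequality (14) applies to $\mu$ and to every $\mu'$ in the statement.

For the converse let $\mathcal F_0=\{g_{\theta,P_\theta}:0<\theta\le1\}$. By (12) and the identity $\mathsf p_\theta^*(g_{\theta,P_\theta})=P_\theta$,
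$$
\sup_{g\in\mathcal F_0}\mathsf p_\theta^*(g)=P_\theta\quad\text{for all }\theta .
$$
Given $t\in[D_s^-,D_s^+]$, apply Lemma 6 to $\mathcal F_0\cup\{\chi_{s,t}\}$. Since $t\le D_s^+$, the resulting measure has $\dim_{P,\theta}\mu'=P_\theta$ for all $\theta$. Its profile is $\dim_P^s\mu'=\max\{D_s^-,t\}=t$.

The family $\mathcal F_0$ alone realises $D_s^-$ for all $s$. The family $\mathcal F_0\cup\{\chi_{s,D_s^+}:h<s\le n\}$ gives a measure with the prescribed data and with $\dim_P^s\mu'\ge D_s^+$ for all $s$. Equality follows from (14). ∎

### 5.3. Proof of (a) and (c)

By (14), it suffices to show that $D_s^-\ge\underline D_s$ and $D_s^+\le\overline D_s$, with equalities when $\psi$ is concave.

**The lower endpoint.** Fix $\theta$, and write $p=P_\theta$, $g=g_{\theta,p}$ and $E=E_s(p)\ge0$. If $p=0$ then $g=0$ and there is nothing to prove, so assume $p>0$.

We have $g(v)=pv$ on $[\theta,1]$ and $g(v)=\max\{hv,p\}$ on $[1,\infty)$. On $[0,\theta]$,
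$$
g(v)\ge g_0(v):=\max\{hv,\ \theta p-\theta\psi(v/\theta)\},\qquad\text{and}\qquad\max_{0\le v\le\theta}\big(sv-g_0(v)\big)=\theta E .
$$
Put $u_0=\max\{1,(p+\theta E)/s\}$. The inequality $g(v)+s(u_0-v)\ge p$ holds on $[0,\theta]$ and on $[1,u_0]$. By linearity it also holds on $[\theta,1]$. Thus
$$
\mathsf d_s^*(g)\ge\frac p{u_0}=\min\Big\{p,\frac{sp}{p+\theta E}\Big\}. \tag{16}
$$
Taking the supremum over $\theta$ gives $D_s^-\ge\underline D_s$.

Now suppose that $\psi$ is concave. We show that (16) is an equality. If $u_0=1$, this follows from $g(v)\le pv$. So assume $u_0>1$.

For $v\le\theta\le w$, concavity gives $w\psi(v/w)\ge\theta\psi(v/\theta)+(w-\theta)\psi(0)$. Since $p\le\psi(0)$, it follows that $g=g_0$ on $[0,\theta]$. In particular $g$ is convex there.

Choose $v_0\in[0,\theta]$ with $sv_0-g(v_0)=\theta E$. Then $p=g(v_0)+s(u_0-v_0)\ge hu_0$. There are three ranges of $u>0$.

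- If $u\ge u_0$, then $\mathsf d_s(g^u)\le g(u)/u=\max\{h,p/u\}\le p/u_0$.
- If $v_0\le u\le u_0$, then testing at $v_0/u$ gives $\mathsf d_s(g^u)\le s-\theta E/u\le s-\theta E/u_0=p/u_0$.
- If $u<v_0$, then convexity gives $\mathsf d_s(g^u)\le g(u)/u\le g(v_0)/v_0=s-\theta E/v_0\le p/u_0$.

Hence $D_s^-=\underline D_s$.

**The upper endpoint.** For $h\le t\le\min\{s,\psi(0)\}$ we have
$$
\chi_{s,t}(v)\ge\chi_0(v):=\max\big\{hv,\ \min\{t,\ t-s(1-v)\}\big\}.
$$
For $h<p<t$ and $v>0$, the inequality $\chi_0(v)\ge pv$ holds exactly when
$$\frac{s-t}{s-p}\le v\le \frac tp .$$
This range contains a window $[\theta u,u]$ exactly when $p(s-t)\le\theta t(s-p)$. Therefore
$$
\mathsf p_\theta^*(\chi_0)=\max\Big\{h,\ \frac{\theta st}{s-(1-\theta)t}\Big\}.
$$
Rearranging, we find that
$$
\mathsf p_\theta^*(\chi_0)\le P_\theta\ \text{ for all }\theta\iff t\le\overline D_s. \tag{17}
$$
This proves $D_s^+\le\overline D_s$.

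Suppose again that $\psi$ is concave, and take $t=\overline D_s$. We have $t\ge D_s^+\ge h$. Taking $\theta=1$ and letting $\theta\to0$ in the definition of $\overline D_s$ gives $t\le\min\{s,P_1\}$.

For $v\le1$, the function $w\mapsto\Psi(v,w)$ is concave on $[v,1]$. So the inner maximum defining $\chi_{s,t}(v)$ is attained at $w=v$ or at $w=1$. Thus
$$
\chi_{s,t}=\max\{\chi_0,\ g_{1,t}\}.
$$
Both $\chi_0$ and $g_{1,t}$ vanish at 0, are convex on $[0,1]$, and equal $\max\{hv,t\}$ on $[1,\infty)$. For $h<p\le t$, the sets $\{v>0:\chi_0(v)\ge pv\}$ and $\{v>0:g_{1,t}(v)\ge pv\}$ are therefore intervals with the same right endpoint $t/p$, so one contains the other. It follows that
$$
\mathsf p_\theta^*(\chi_{s,t})=\max\{\mathsf p_\theta^*(\chi_0),\ \mathsf p_\theta^*(g_{1,t})\}.
$$
The first term is at most $P_\theta$ by (17). The second is at most $P_\theta$ by (12), because $g_{1,t}\le g_{1,P_1}$. Hence $D_s^+=\overline D_s$. ∎
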